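# A short proof of the He–Liao theorem on uniform approximation for expanding Markov maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Liao determined the size of the set of points that are uniformly approximated by a Gibbs-typical orbit of an expanding Markov map. We give a short proof of their full theorem. Two applications of the first Borel–Cantelli lemma show that, apart from the orbit itself, this random set lies between two deterministic sets defined by local dimensions. The theorem then follows from the classical multifractal formalism.

## 1. Introduction

### Setting

Let $T:[0,1]\to[0,1]$ be an expanding Markov map. This means that there are points $0=a_0<\dots<a_Q=1$ such that, with $I(i)=(a_i,a_{i+1})$:

- $|(T^n)'|\ge\rho>1$ for some $n$ and $\rho$;
- $T$ is strictly monotone on each $I(i)$ and extends to a $C^2$ function on its closure;
- if $T(I(i))$ meets $I(j)$, then it contains $I(j)$ (*Markov property*);
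- there is $R$ such that $I(j)\subset\bigcup_{n=1}^R T^n(I(i))$ for all $i,j$ (*irreducibility*).

The additional distortion condition listed in [HL] follows from the first two.

Let $\phi$ be a Hölder potential, normalized as in [HL] to have pressure $P(\phi)=0$, and let $\mu$ be its invariant Gibbs measure. For $\kappa>0$ put
$$
\mathcal U^\kappa(x)=\{y\in[0,1]:\text{ for all large }N\text{ there is }1\le n\le N\text{ with }|T^nx-y|<N^{-\kappa}\}.
$$
Write $\mathcal B^\kappa(x)=[0,1]\setminus\mathcal U^\kappa(x)$ and $\mathcal O(x)=\{T^nx:n\ge1\}$. Clearly $\mathcal O(x)\subset\mathcal U^\kappa(x)$.

Let $\underline d(y)$ and $\overline d(y)$ be the lower and upper limits of $\log\mu(B(y,r))/\log r$ as $r\to0$, where balls are open. Put
$$
E_s=\{y:\underline d(y)=\overline d(y)=s\},\qquad D(s)=\dim E_s .
$$
Here $\dim$ is Hausdorff dimension and $\dim\emptyset=0$. For an invariant probability measure $\nu$, let $a(\nu)=-\int\phi\,d\nu\big/\int\log|T'|\,d\nu$. As usual, endpoints are treated through the symbolic coding. Set
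$$
\alpha_-=\min_\nu a(\nu),\qquad \alpha_{\max}=a(\mu_{\max}),\qquad \alpha_+=\max_\nu a(\nu),
$$
where $\mu_{\max}$ is the Gibbs measure of $-\log|T'|$. Lebesgue measure is denoted by $\lambda$.

**Theorem A** (He–Liao [HL, Theorem 1.2]). *Let $\kappa>0$ and $s=1/\kappa$. For $\mu$-almost every $x$:*

1. *$\mathcal U^\kappa(x)=[0,1]$ if $s>\alpha_+$, and $\mathcal U^\kappa(x)\ne[0,1]$ if $s<\alpha_+$.*
2. *$\lambda(\mathcal U^\kappa(x))=1-\lambda(\mathcal B^\kappa(x))$ equals $0$ if $s<\alpha_{\max}$, and $1$ if $s>\alpha_{\max}$.*
3. *$\dim\mathcal U^\kappa(x)$ equals $D(s)$ if $s\in(0,\alpha_{\max}]\setminus\{\alpha_-\}$, and $1$ if $s>\alpha_{\max}$.*
4. *$\dim\mathcal B^\kappa(x)$ equals $1$ if $s<\alpha_{\max}$, and $D(s)$ if $s\in[\alpha_{\max},\infty)\setminus\{\alpha_+\}$.*

*The critical values of $1/\kappa$ for full covering, full Lebesgue measure and positive dimension are $\alpha_+$, $\alpha_{\max}$ and $\alpha_-$, respectively.*

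### Previous work

The only proof of Theorem A that I know of is the original one. It translates the problem into hitting-time exponents. It then uses exponential decay of correlations, multiple mixing estimates adapted from Fan–Schmeling–Troubetzkoy [FST] and Liao–Seuret [LS], and Galatolo's hitting-time theorem [G] together with Fubini's theorem.

Its hardest step, in [HL, Lemma 5.7], shows that $\mathcal U^\kappa(x)\cap\{\underline d>1/\kappa\}$ has dimension zero. Random covers are built inductively and a recursion is solved for their expected cardinalities, following Koivusalo–Liao–Persson [KLP]. Hu, Li and Wang [HLW, Theorem 2.4] recently used the same method for independent samples in metric spaces. They bound the dimension of the uniform covering set between $\dim\{\overline d<1/\kappa\}$ and $\dim\{\underline d\le1/\kappa\}$.

### What is new

We replace these dimension estimates by an inclusion of sets, which is stronger and easier to prove.

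**Theorem B.** *For $\mu$-almost every $x$ and all $\kappa>0$,*
$$
\{y:\overline d(y)<1/\kappa\}\ \subset\ \mathcal U^\kappa(x)\ \subset\ \{y:\underline d(y)\le1/\kappa\}\cup\mathcal O(x).
$$

The right-hand inclusion is, to my knowledge, new. It says that the zero-dimensional exceptional set of [HL] contains only points of the orbit. Its proof is a union bound over chains of near-collisions of a fixed length, and it replaces the inductive covers. The starting point is the observation in [KLP, Theorem 3] that uniformly approximating a point outside the sequence forces near-collisions of pairs. There this gives countability for independent uniform samples when $\kappa>2$. Using chains instead of pairs reaches the sharp exponent.

The left-hand inclusion is essentially [HL, Lemma 5.4], which follows [FST, LS]. We use the same blocking idea, but apply it directly to the Gibbs inequality.

Since Theorem B applies to every $y$, it gives both the upper and the lower bounds in Theorem A. No hitting-time theorem, Fubini argument or decay of correlations is needed. We also obtain two improvements:

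- Theorem A holds on one set of full measure for all $\kappa$ simultaneously.
- If $1/\kappa<\alpha_-$, then $\mathcal U^\kappa(x)=\mathcal O(x)$ almost surely.

No result of [HL] is used. Theorem B needs only bounded distortion and the Gibbs property. To deduce Theorem A we quote the classical description of $D$, which [HL] also quotes.

## 2. Cylinders

Let $X$ be the set of points $x$ such that no $T^nx$, $n\ge0$, is an endpoint $a_i$. Its complement is countable. Gibbs measures have no atoms, so they give $X$ full measure. We regard $T$ as a map of $X$, while the target $y$ ranges over all of $[0,1]$.

An *$n$-cylinder* is a nonempty set of the form
$$
[w]=\{x\in X:T^jx\in I(w_j)\text{ for }0\le j<n\},\qquad w=w_0\cdots w_{n-1}.
$$
It is an interval with countably many points removed. The $n$-cylinders partition $X$, and $T^j$ maps each of them into an $(n-j)$-cylinder for $j\le n$. The empty word gives $X$.

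Write $|W|$ for the diameter of $W$, and $\asymp$ for equality up to uniform positive factors. Bounded distortion and the Gibbs property (see [LS, §2]) say that, for an $n$-cylinder $W$ and $x\in W$,
$$
|W|\asymp|(T^n)'x|^{-1},\qquad \mu(W)\asymp\exp\sum_{j<n}\phi(T^jx). \tag{1}
$$
Thus diameters of $n$-cylinders decay exponentially in $n$, and the diameter of an $(n+1)$-cylinder is comparable to that of the $n$-cylinder containing it. Also, there is $K\ge1$ such that
$$
K^{-1}\mu[u]\,\mu[v]\le\mu[uv]\le K\mu[u]\,\mu[v]\qquad\text{whenever }[uv]\ne\emptyset. \tag{2}
$$

**Lemma 1.** *There is $c\in(0,1]$ such that, for every $m$-cylinder $W$, every ball $B$ and every union $A$ of $n$-cylinders,*
$$
\mu(W\cap T^{-m}B)\le K\mu(W)\mu(B), \tag{3}
$$
$$
\mu\Big(W\cap\bigcup_{j=0}^{R-1}T^{-m-j}A\Big)\ge c\,\mu(W)\mu(A). \tag{4}
$$

*Proof.* The set $B\cap X$ is a disjoint union of cylinders. Summing (2) over them gives (3).

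Let $W=[w]$, and let $[v]\subset A$ be an $n$-cylinder. By irreducibility and the Markov property, $[wuv]\ne\emptyset$ for some word $u$ of length less than $R$. There are finitely many such words, so (2) gives $\mu[wuv]\ge c_0\,\mu[w]\mu[v]$ with a fixed $c_0\in(0,1]$. Summing over $v$ gives
$$
\sum_{j=0}^{R-1}\mu(W\cap T^{-m-j}A)\ge c_0\,\mu(W)\mu(A).
$$
The largest term gives (4) with $c=c_0/R$. ∎

## 3. Proof of Theorem B

It suffices to prove each inclusion almost surely for a fixed $\kappa$. They then hold almost surely for all rational $\kappa$. They extend to all $\kappa$ because $\mathcal U^\kappa(x)$ decreases in $\kappa$, while the conditions $\overline d(y)<1/\kappa$ and $\underline d(y)>1/\kappa$ are open in $\kappa$.

### The right-hand inclusion

Fix an integer $k\ge1$ and put $\delta=2/k$. Since $k$ is arbitrary, it suffices to show that, for almost every $x$, no $y\in\mathcal U^\kappa(x)\setminus\mathcal O(x)$ satisfies $\kappa\,\underline d(y)>1+\delta$.

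Put $r_m=\lfloor m/2\rfloor^{-\kappa}$. Choose $m_*\ge2$ so that, for $m\ge m_*$, every $j$-cylinder with $j\ge m/2$ has diameter less than $r_m$. For $m_*\le n\le m/2$, say that $x\in X$ *links $n$ to $m$* if there is $y\in[0,1]$ with
$$
|T^nx-y|<r_m,\qquad |T^mx-y|<r_m,\qquad \mu(B(y,5r_m))\le m^{-1-\delta}. \tag{5}
$$
Let $L(n,m)$ be the union of the $2m$-cylinders that contain such an $x$.

**Step 1: a link is unlikely, given the past.** We claim that every $m$-cylinder $W$ satisfies
$$
\mu(W\cap L(n,m))\le Km^{-1-\delta}\mu(W). \tag{6}
$$
We may assume that the intersection is nonempty. Fix a pair $(x',y')$ satisfying (5) with $x'\in W$.

Let $z\in W\cap L(n,m)$. There is a pair $(x,y)$ satisfying (5) with $x$ in the same $2m$-cylinder as $z$. In particular $x\in W$. The points $T^mz,T^mx$ share an $m$-cylinder, and $T^nx,T^nx'$ share an $(m-n)$-cylinder. Hence consecutive points of the list
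$$
T^mz,\quad T^mx,\quad y,\quad T^nx,\quad T^nx',\quad y'
$$
are less than $r_m$ apart. So $W\cap L(n,m)\subset T^{-m}B(y',5r_m)$, and (6) follows from (3).

**Step 2: almost surely, only finitely many chains occur.** A *chain* is a tuple of integers $(n_0,\dots,n_k)$ with $n_0\ge m_*$ and $n_j\ge2n_{j-1}$. It *occurs* at $x$ if $x\in\bigcap_{j=1}^kL(n_{j-1},n_j)$.

For $i<j$ we have $2n_i\le n_j$, so $L(n_{i-1},n_i)$ is a union of $n_j$-cylinders. Applying (6) successively, a given chain occurs with probability at most $K^k\prod_{j=1}^kn_j^{-1-\delta}$. The sum of these probabilities over all chains is at most
$$
K^k\sum_{n_0\ge1}\Big(\sum_{m>n_0}m^{-1-\delta}\Big)^k\le\Big(\frac K\delta\Big)^k\sum_{n_0\ge1}n_0^{-2}<\infty .
$$
By Borel–Cantelli, only finitely many chains occur at almost every $x$.

**Step 3: an exceptional point produces infinitely many chains.** Suppose that $x\in X$, $y\in\mathcal U^\kappa(x)\setminus\mathcal O(x)$ and $\kappa\,\underline d(y)>1+\delta$. For all large $m$ we have $\mu(B(y,5r_m))\le m^{-1-\delta}$, and there is an integer $p(m)$ with
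$$
1\le p(m)\le m/2,\qquad |T^{p(m)}x-y|<r_m .
$$
Since $y\notin\mathcal O(x)$ and $r_m\to0$, we have $p(m)\to\infty$.

Start from a large $n_{k+1}=m$ and go backwards, setting $n_j=p(n_{j+1})$ for $j=k,\dots,0$. These integers are defined for large $m$, and they all tend to infinity with $m$. For $1\le j\le k$,
$$
|T^{n_{j-1}}x-y|<r_{n_j},\qquad |T^{n_j}x-y|<r_{n_{j+1}}\le r_{n_j}.
$$
So, for large $m$, the point $x$ links $n_{j-1}$ to $n_j$ for each such $j$, and the chain $(n_0,\dots,n_k)$ occurs at $x$. As $n_0\to\infty$, infinitely many chains occur. By Step 2, $x$ belongs to a null set. ∎

### The left-hand inclusion

For large $N$ put $r=N^{-\kappa}/3$, and cover $[0,1]$ by $O(N^\kappa)$ intervals $J=[ir,(i+1)r)$. Call $J$ *heavy* if $\mu(J)\ge(\log N)^3/N$. Choose $n=O(\log N)$ so that all $n$-cylinders have diameter less than $r$. Let $A_J$ be the union of the $n$-cylinders meeting $J$, so that $\mu(A_J)\ge\mu(J)$.

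Put $\ell=n+R$ and $h=\lfloor N/\ell\rfloor-1$. The set $G=X\setminus\bigcup_{j=0}^{R-1}T^{-j}A_J$ is a union of $\ell$-cylinders. If $Tx,\dots,T^Nx$ all miss $A_J$, then $x\in\bigcap_{i=1}^hT^{-i\ell}G$. The intersection of the first $i-1$ of these sets is a union of $i\ell$-cylinders. Applying (4) successively gives, for heavy $J$,
$$
\mu\{x:Tx,\dots,T^Nx\notin A_J\}\le(1-c\mu(J))^h\le e^{-c'(\log N)^2},
$$
with $c'>0$ independent of $N$ and $J$. The series $\sum_NN^\kappa e^{-c'(\log N)^2}$ converges. By Borel–Cantelli, for almost every $x$ and all large $N$, the points $Tx,\dots,T^Nx$ visit $A_J$ for every heavy $J$.

Fix such an $x$, and suppose $\overline d(y)<1/\kappa$. There is $\varepsilon>0$ such that $\mu(B(y,r))\ge N^{\varepsilon-1}$ for all large $N$. This ball meets at most three intervals $J$, so for large $N$ one of them is heavy. For that interval, $A_J\subset B(y,3r)=B(y,N^{-\kappa})$. Hence $y\in\mathcal U^\kappa(x)$. ∎

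## 4. Proof of Theorem A

### The multifractal spectrum

For $q\in\mathbb R$, let $\eta(q)$ be the number for which $q\phi-\eta(q)\log|T'|$ has pressure zero. Let $\mu_q$ be the Gibbs measure of this potential, and put $\alpha(q)=a(\mu_q)$. We use the following classical facts [CLP, R, PW], collected for this class of maps in [LS, §2.3].

- **(M1)** The function $\alpha$ is continuous, $\alpha(0)=\alpha_{\max}$, and $\alpha(q)\to\alpha_\mp$ as $q\to\pm\infty$. It is strictly decreasing unless $\alpha_-=\alpha_+$.
- **(M2)** For every $q$, $\mu_q(E_{\alpha(q)})=1$ and $D(\alpha(q))=\eta(q)+q\alpha(q)$. The measure $\mu_0=\mu_{\max}$ is equivalent to $\lambda$.
- **(M3)** $D$ is concave, hence continuous, on $(\alpha_-,\alpha_+)$.

We also need the standard covering bound of multifractal analysis (compare [BMP]), which we prove.

**Lemma 2.** *Let $F=\{\underline d\le s\}$ and $q\ge0$, or let $F=\{\overline d\ge s\}$ and $q\le0$. If $\eta(q)+qs<0$, then $F$ is empty. Otherwise $\dim F\le\eta(q)+qs$.*

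*Proof.* Let $r$ run through the numbers $2^{-j}$. The maximal cylinders of diameter at most $r$ form a partition $\mathcal P_r$ of $X$, and their diameters are $\asymp r$. By (1) and the Gibbs property of $\mu_q$,
$$
\mu_q(W)\asymp\mu(W)^q\,r^{\eta(q)}\qquad(W\in\mathcal P_r).
$$
Fix $\varepsilon>0$, and call $W\in\mathcal P_r$ *marked* if $\mu(W)^q\ge r^{qs+\varepsilon}$. Since $\mu_q$ is a probability measure, there are $O(r^{-\eta(q)-qs-\varepsilon})$ marked cylinders.

For any $y\in[0,1]$, the ball $B(y,r)$ meets at most $C$ members of $\mathcal P_r$, with $C$ independent of $y$ and $r$. Let $W_r(y)$ be one of largest $\mu$-measure. Then
$$
C^{-1}\mu(B(y,r))\le\mu(W_r(y))\le\mu(B(y,2r)).
$$
So $\log\mu(W_r(y))/\log r$ has lower limit $\underline d(y)$ and upper limit $\overline d(y)$. In both cases of the lemma, $y\in F$ therefore implies that $W_r(y)$ is marked for infinitely many $r$.

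If $\eta(q)+qs+\varepsilon<0$, there are no marked cylinders for small $r$, so $F$ is empty. Otherwise, for any $r_0>0$, the $r$-neighbourhoods of the marked members of $\mathcal P_r$, $r\le r_0$, cover $F$. This gives $\dim F\le\eta(q)+qs+\varepsilon$. Let $\varepsilon\to0$. ∎

### The deduction

Fix $x$ as in Theorem B and any $\kappa>0$. Write $s=1/\kappa$, $\mathcal U=\mathcal U^\kappa(x)$ and $\mathcal B=\mathcal B^\kappa(x)$. The set $\mathcal O=\mathcal O(x)$ is countable. Theorem B gives
$$
E_t\subset\mathcal U\subset\{\underline d\le s\}\cup\mathcal O\qquad(t<s), \tag{7}
$$
$$
E_t\setminus\mathcal O\subset\mathcal B\subset\{\overline d\ge s\}\qquad(t>s). \tag{8}
$$

**Values outside the spectrum.** By (M2) and $D\le1$,
$$
\eta(q)+qs\le1+q(s-\alpha(q)).
$$
If $s<\alpha_-$, the right side tends to $-\infty$ as $q\to+\infty$. Lemma 2 gives $\{\underline d\le s\}=\emptyset$, so $\mathcal U=\mathcal O$ and $\dim\mathcal U=0=D(s)$.

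If $s>\alpha_+$, the right side tends to $-\infty$ as $q\to-\infty$. Lemma 2 gives $\{\overline d\ge s\}=\emptyset$, so $\mathcal B=\emptyset$ and $\dim\mathcal B=0=D(s)$.

**Item 1.** The case $s>\alpha_+$ has just been proved. If $s<\alpha_+$, choose $q$ with $\alpha(q)>s$. The set $E_{\alpha(q)}$ carries the nonatomic measure $\mu_q$, so it is uncountable. By (8), $\mathcal B\ne\emptyset$.

**Item 2.** By (M2), $\lambda(E_{\alpha_{\max}})=1$. Apply (7) or (8) with $t=\alpha_{\max}$. This also proves item 3 for $s>\alpha_{\max}$ and item 4 for $s<\alpha_{\max}$.

**Item 3.** The remaining case is $\alpha_-<s\le\alpha_{\max}$. By (M1), $s=\alpha(q)\in(\alpha_-,\alpha_+)$ for some $q\ge0$. By (7), Lemma 2 and (M2),
$$
D(t)\le\dim\mathcal U\le\eta(q)+qs=D(s)\qquad(t<s).
$$
Let $t\uparrow s$ and use (M3).

**Item 4.** The remaining case is $\alpha_{\max}\le s<\alpha_+$. Now $s=\alpha(q)\in(\alpha_-,\alpha_+)$ for some $q\le0$. By (8), Lemma 2 and (M2),
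$$
D(t)\le\dim\mathcal B\le\eta(q)+qs=D(s)\qquad(t>s).
$$
Let $t\downarrow s$ and use (M3).

**Critical values.** Items 1 and 2 identify the first two. The function $D$ is nonnegative and concave on $(\alpha_-,\alpha_+)$, and $D(\alpha_{\max})=1$, so $D>0$ on $(\alpha_-,\alpha_{\max}]$. By item 3, $\dim\mathcal U$ is zero for $s<\alpha_-$ and positive for $s>\alpha_-$. This completes the proof of Theorem A. ∎
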